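# Four colours for invariant random planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a measurable four colour theorem. Suppose that a hyperfinite planar graph falls into finite components after finitely many rounds of deleting vertices of degree at most four. Then Bernoulli site percolation on it, at any density below one, has a factor-of-iid 4-colouring. For Voronoi maps we remove both the percolation and the extra randomness. This gives a deterministic isometry-equivariant 4-colouring for a triangular lattice with sparse Poisson impurities. It also reduces the four colour problem for the Poisson–Voronoi map to a finite-size percolation estimate, which we do not prove. Finally, we show that five colours are necessary for general invariant planar maps.

## 1. Results

Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled [1] asked whether the Poisson–Voronoi map has a 4-colouring that is a deterministic, isometry-equivariant function of the points. They achieved six colours. Timár [2] achieved five for a large class of invariant planar maps, and asked whether four suffice for every such map without symmetries. Hsu, Sium and Thornton [3] achieved five for all hyperfinite planar probability measure preserving (pmp) graphs, and asked whether five are ever needed.

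Here all graphs are locally finite, and *planar* means that all finite subgraphs are planar. A vertex set $D$ is **peelable** if it has a finite measurable partition $D_1,\dots,D_M$ in which each $v\in D_i$ has at most four neighbours outside $D_1\cup\dots\cup D_{i-1}$.

**Theorem 1.** *Let $G$ be a hyperfinite planar pmp graph, and let $D$ be a peelable set such that $G-D$ has finite components. Let $W$ contain each vertex of $D$ independently with probability $\delta>0$. Then $G-W$ has a proper 4-colouring that is a measurable function of $G$, $W$ and iid labels.*

If we could choose $W$, this would be immediate from hyperfiniteness. The point is that $W$ is prescribed and independent. The components of $G-D$ may be arbitrary finite planar graphs.

Let $\Pi$ be a planar Poisson process of intensity $\lambda>0$. Let $\Lambda$ be either empty or an independent, uniformly placed unit triangular lattice. Put $\omega=\Lambda\cup\Pi$. In the Delaunay graph $\mathrm{Del}(\omega)$, repeatedly delete vertices of $[-3R,3R]^2$ whose current degree is at most four. Let $A_R$ be the event that no remaining path joins $[-R,R]^2$ to the complement of $[-2R,2R]^2$. Consider the condition
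$$\limsup_{R\to\infty}\ \inf_\Lambda\ \mathbb P(A_R\mid\Lambda)=1.\tag{H}$$

**Theorem 2.** *(a) Under (H), the Voronoi map of $\omega$ has a proper 4-colouring that is a deterministic, measurable, isometry-equivariant function of $\omega$.*

*(b) Condition (H) holds if $\Lambda$ is the lattice and $\lambda$ is small enough.*

**Proposition 3.** *There is an isometry-invariant planar map of bounded degree, without symmetries, that has no equivariant measurable 4-colouring.*

This answers the general questions of [2] and [3]. The example is not a Voronoi map and lacks the regular decay property of [2].

**What remains open.** I have not proved (H) for $\Lambda=\varnothing$, so the result for the pure Poisson process is conditional. An estimate of this type was proposed in [1, §3] as a route to five colours, and the simulations reported there support it. Our proof needs only one large $R$ at which the probability exceeds an absolute threshold.

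**Method.** We join finite colourings by Kempe changes made in random order, and the vertices that are never reached lie in $W$. This preserves colour classes locally but may permute their names over large regions. We then randomize these permutations and use entropy to remove them.

We use the Four Colour Theorem [4]. Lemma 5 adapts the argument of Aizenman, Kesten and Newman [5], in the ghost-field form of Hutchcroft [6]. Section 5 adapts Rudolph's nesting argument [7].

## 2. Preliminaries

We may assume that all components of $G$ are infinite. Let $o$ be the random root. The *density* of a set is the probability that it contains $o$.

Fix increasingly coarse measurable partitions $\mathcal P_n$ into finite pieces that exhaust the components. Write $\langle f\rangle_n$ for the average of $f$ over $\mathcal P_n(o)$. Measure preservation gives $\mathbb E\langle f\rangle_n=\mathbb Ef(o)$. Hence a set $E$ of density $\eta$ satisfies, for every $L$,
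$$\mathbb P(\mathcal P_n(o)\cap E\ne\varnothing)\le \mathbb P(|\mathcal P_n(o)|>L)+L\eta.\tag{1}$$

Let $\partial P$ be the set of vertices of $P$ with a neighbour outside $P$. Let $\bar P$ be $P$ together with its neighbours. We say that $P$ *touches* $F$ if $\bar P$ meets $F$.

For a partition $\mathcal Q$ in our sequence, a *$\mathcal Q$-colouring* is a partial 4-colouring that is proper within each piece. Permutations of colours leave uncoloured vertices uncoloured. Choices within finite pieces are made by fixed measurable rules.

Call $S\subset D$ *closed* if, for each $v\in S\cap D_i$, it contains all neighbours of $v$ in $D_1\cup\dots\cup D_{i-1}$.

**Lemma 4 (seams).** *After passing to a subsequence of the partitions, there are pairwise disjoint closed sets $S_n$ of density at most $2^{-n}$ with the following property. The union $I_n$ of those components of $G-S_n$ that lie in a single piece of $\mathcal P_n$ has density at least $1-2^{-n}$.*

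*Proof.* For $v\in D$, put $B(v)=\varnothing$ and let $\Gamma(v)$ be the smallest closed set containing $v$. For $v\notin D$, let $B(v)$ be its component in $G-D$, and let $\Gamma(v)$ be the smallest closed set containing the outer boundary of $B(v)$.

These sets are finite, and each vertex lies in them for only finitely many $v$. Hence the sets
$$E_n=\bigcup_{P\in\mathcal P_n}\ \bigcup_{v\in\partial P}\big(B(v)\cup\Gamma(v)\big)$$
decrease to $\varnothing$. Pass to a subsequence so that each of the events $o\in E_n$ and $\Gamma(\partial\mathcal P_n(o))\cap E_{n+1}\neq\varnothing$ has probability at most $2^{-n-1}$.

Let $S_n$ be the union of those $\Gamma(\partial P)$, $P\in\mathcal P_n$, that miss $E_{n+1}$. These sets are disjoint. For such a piece $P$, no path in $G-S_n$ joins $P\setminus E_n$ to $\partial P$. ∎

**Cells.** From each $P\in\mathcal P_m$ remove the vertices of every component $B$ of $G-D$ with $\bar B\not\subset P$. The components of what remains of $P$ are the *cells of level $m$*. Cells are connected, and any two are nested or disjoint. Every finite subset of a component eventually lies in one cell. A vertex with a neighbour outside its cell belongs to $D$.

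**Spending $W$.** We may realize $W$ as a superset of independent Bernoulli subsets $W_0,W_1,\dots$ of $D$, where $W_0$ has parameter $\delta/2$ and the other parameters sum to at most $\delta/2$.

Give the vertices of $D$ independent rate-one exponential clocks, so that $W_0$ consists of those whose clock exceeds $T=\log(2/\delta)$. All such auxiliary variables can be sampled given $W$ from iid labels, one vertex or one cell at a time.

## 3. Healing sparse defects

**Lemma 5.** *For all $s$, $p\in(0,1)$ and $\beta>0$ there is $r$ with the following property. In a finite graph $K$, fix a set of open vertices and disjoint connected sets $C$ with $|\bar C|\le s$. Independently open each whole set $C$ with probability $p$. Then the expected number of sets $C$ touching two open clusters of size at least $r$ is at most $\beta|K|$.*

*Proof.* Make each vertex a ghost independently with probability $\theta$. Let $k(C)$ count the clusters that touch $C$ and contain a ghost. Put $X_C=1_{\{C\text{ opened}\}}-p$. Let $i(C)$ indicate that the cluster of $C$ would contain a ghost if $C$ were opened. This is independent of $X_C$.

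If $C$ is opened, then $k(C)=i(C)$. Otherwise
$$k(C)-i(C)\ge 1_{\{k(C)\ge2\}}-1_{\{C\text{ contains a ghost}\}}.$$
Therefore
$$p\,\mathbb E\#\{C:k(C)\ge2\}\le\theta|K|-\mathbb E\sum_F\ \sum_{C\text{ touching }F}X_C,$$
where $F$ runs over the clusters containing a ghost.

Explore $F$ from a ghost. The inner sum is then a stop of a random walk with mean-zero steps in $[-p,1-p]$. Fix $\zeta>0$. By Hoeffding's maximal inequality, minus this sum is at most $\zeta$ times its number of terms, plus a nonnegative variable of mean at most $1/(8\zeta)$.

There are at most $s|K|$ terms altogether. So the right side is at most $(\theta+\zeta s+\theta/(8\zeta))|K|$. Choose $\zeta$, and then $\theta$, to make this at most $p\beta|K|/4$. Finally choose $r$ so that a set of $r$ vertices contains a ghost with probability at least $1/2$. ∎

An *$n$-gauge* is a function from the vertices to $S_4$ that is constant on the pieces of $\mathcal P_n$.

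**Lemma 6 (healing).** *Given $n$ and $\varepsilon,\gamma>0$, there is $\eta>0$ such that the following holds for all sufficiently coarse $\mathcal Q$.*

*Let $y$ be a $\mathcal Q$-colouring. Let $A$ be a set of uncoloured vertices, of density at most $\eta$, each having at most four neighbours that are coloured or in $A$. Let the vertices of $A$ ring at independent rate-one exponential times, and let $h\le1$.*

*Using fresh auxiliary variables, including a set $W'\subset D$ dominated by Bernoulli$(\gamma)$, one can construct a $\mathcal Q$-colouring $z$ and an $n$-gauge $g$ such that:*

1. *A vertex is coloured in $z$ only if it is coloured in $y$ or rings by time $h$. Outside $W'$ the converse holds.*
2. $\mathbb P(z(o)\ne g(o)y(o))\le\varepsilon$.
3. *$\mathbb P(g(o)\ne\mathrm{id}\mid\mathcal F)\le6h$, where $\mathcal F$ is any information, including $y$ and $A$, that is independent of the ring times and the auxiliary variables.*

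*Proof.* It suffices to prove (2) with $O(\varepsilon)$ in place of $\varepsilon$, where the constant is absolute. We assume that $\varepsilon$ and $\gamma$ are small.

**Parameters.** Put $J=\lceil1/\varepsilon\rceil$ and $r_0=1$. For $j=1,\dots,J$, make the following choices in order.

- Choose a level of cells higher than the preceding one, and $s_j>s_{j-1}$. The cells of that level with $|\bar C|\le s_j$ are the *$j$-cells*. Call $u$ *$j$-central* if one $j$-cell contains both $\mathcal P_n(u)$ and the ball of radius $r_{j-1}$ about $u$. Arrange that $o$ is $j$-central with probability at least $1-\varepsilon$.
- Put $N_j=\lceil s_j/\varepsilon\rceil$ and $\beta_j=\varepsilon/s_j^2$. Choose $q_j>0$ with $2N_jq_j\le\min\{(\gamma/J)^{s_j},4^{-j}\beta_j\}$.
- Take $r_j>\max(r_{j-1},s_j)$ from Lemma 5, with parameters $s_j$, $q_j/(1-q_j)$ and $\beta_j/12$.

Next choose a partition $\mathcal K$ whose pieces do not split cells, and a number $L$. Call a cell *interior* if its $(r_J+1)$-neighbourhood lies in one $\mathcal K$-piece of size at most $L$. Arrange that $o$ lies in a non-interior cell with probability at most $\varepsilon$.

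Let $\mathcal Q$ be coarser than $\mathcal K$. We work separately in each piece $Q\in\mathcal Q$, with a fixed plane embedding.

**Coins and clusters.** Give each vertex of $A$ a uniform *mark* in $\{1,\dots,J\}$, revealed when it rings. Give each $j$-cell a stack of $N_j$ independent coins, with values $+,-,0$ of probabilities $q_j,q_j,1-2q_j$.

Let $W'$ be the union of $D\cap C$ over the cells $C$ having any nonzero coin. It is dominated by Bernoulli$(\gamma)$. The union of these cells has density at most $\varepsilon$. A cell is *live* while its stack is nonempty. It is a *hole* while its top coin is nonzero.

There are three *pairings* of the colours into two pairs. Given a pairing, give sign $+$ to the pair containing colour 1, and sign $-$ to the other pair. Coloured vertices inherit these signs. However, every vertex in a hole, coloured or not, takes the sign of the top coin of the highest-level hole containing it. A *cluster* is a connected component of vertices of one sign.

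To *flip* a cluster is to exchange on it the two colours of its sign. This preserves properness, provided we uncolour $D\cap C$ for each hole $C$ touching the cluster. Indeed, any new monochromatic edge must leave such a hole, so its endpoint in the hole lies in $D$.

**Assigning clusters.** Call an unrung vertex $v\in A$ *eligible* if its neighbours show all four colours, and neither $v$ nor these four neighbours lies in a hole. Write the four neighbours as $v_1,\dots,v_4$ in cyclic order. Opposite neighbours determine a pairing.

Fix a pairing and process its eligible vertices one at a time. For each, draw through $v$ one of the two links $v_1v_3$ and $v_2v_4$, choosing a link whose ends are not already joined by clusters and earlier links. This is possible by the Jordan curve theorem, because paths of opposite signs are disjoint.

The links form a forest on the set of clusters. Root each tree, and assign to $v$ the child end of its link. The assigned cluster contains exactly one of $v_1,\dots,v_4$. Moreover,
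$$\text{for each pairing, each cluster is assigned to at most one vertex.}\tag{2}$$
We recompute the assignment after every ring.

**The process.** Suppose $v$ rings, with mark $j$. If a colour is free at $v$, use it. Otherwise, *read* the top coins of all cells containing $v$ or one of its four coloured neighbours.

If $v$ is eligible, also do the following. Let $F$ be its assigned cluster, and let $v^*$ be the neighbour opposite the one in $F$.

- If $|F|\ge r_J$, *select* every interior live $j$-cell that touches $F$ and does not contain $v^*$.
- Flip $F$. Also flip every cluster $F'$ of the same sign such that $\bar F'$ lies in a selected cell.
- Read the top coins of all cells that touch $F$ or lie in a selected cell.

Finally, uncolour $D\cap C$ for every hole $C$ whose coin was read, and discard all read coins. Colour $v$ if a colour is now free. This is the case unless $v\in W'$. Thus (1) of the lemma holds.

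**The gauge.** Call an interior live $j$-cell *clear* if, for each pairing and sign, it touches at most one cluster of size at least $r_j$. Call it *unclear* otherwise.

Start with $g=\mathrm{id}$. At each flip, multiply $g$ on the left by the corresponding transposition on every $\mathcal P_n$-piece contained in a selected clear cell. By (2), for each value of the mark, at most six vertices can cause a given piece to be updated. So a piece is updated at rate at most 6. This proves the third assertion.

**Few cells are unclear.** Let $m=|A\cap Q|$, and condition on the input, ring times and marks.

First suppose that the assigned neighbour at each ring is prescribed in advance by a sequence in $\{1,2,3,4\}^m$. If its flip frees no colour, simply leave $v$ uncoloured. Each step is then determined by the coins it reads. Hence the current top coins are independent, with their original laws, given the past.

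An unclear cell remains unclear when clusters are computed within its $\mathcal K$-piece $K$. For a fixed pairing and sign, condition on the coins at other levels and on the $j$-coins of opposite sign. Apply Lemma 5 to the remaining live $j$-cells that are not in a higher-level hole. The expected number of unclear $j$-cells computed within $K$ is at most
$$\Big(6\cdot\frac{\beta_j}{12}+2\sum_{i\ge j}q_i\Big)|K|\le\beta_j|K|.$$
Different pieces $K$ are independent. By Hoeffding's inequality, the probability of more than $2\beta_j|Q|$ unclear $j$-cells is at most $\exp(-2\beta_j^2|Q|/L)$.

The actual process coincides with one of the $4^m$ prescribed processes. So the probability that it ever violates one of these bounds is at most
$$J(m+1)4^m\exp(-2\beta_J^2|Q|/L).$$
This tends to zero with $\eta$, uniformly over pieces with $1\le m\le\sqrt\eta\,|Q|$. Pieces with larger $m$ have density at most $\sqrt\eta$, and nothing happens when $m=0$. We may therefore stop the process at the first violation, at a cost of density $\varepsilon$.

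By (2), a $j$-cell is selected at rate at most $3s_j/J$. The unclear $j$-cells cover a fraction at most $2s_j\beta_j$ of $Q$. So the expected number of times that $o$ lies in a selected unclear cell is at most $6\varepsilon$.

**Few stacks run out.** An $i$-cell touches the assigned cluster being flipped at rate at most $3s_i$. It lies in a selected clear cell at rate at most 6. Thus the expected number of coins read from the $i$-cell containing $o$ is at most $3s_i+6+6\varepsilon+5s_i\eta$. Its stack runs out with probability $O(\varepsilon)$.

**Counting errors.** Say that a ring *charges* $u$ if the change in its colour differs from the change prescribed by the gauge update. The following charges have total density $O(\varepsilon)$ when $\eta$ is small:

- the ringing vertex, an assigned cluster smaller than $r_J$, and the $j$-cell containing $v^*$, which involve at most $2r_J+1$ vertices per ring;
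- vertices in cells with a nonzero coin;
- vertices in selected unclear cells.

Any other charged vertex $u$ lies in $F$ or has its gauge updated. For each fixed mark, at most $3+6$ vertices can cause this by ringing.

Suppose that $u$ is $j$-central and that its $j$-cell is interior and live. If $u\in F$, then that cell is selected and clear, so $u$ is not charged. If its gauge is updated and it has one of the two colours being exchanged, there are two cases in which it is flipped:

- its cluster has size at least $r_j$, and hence equals $F$;
- its cluster has size less than $r_{j-1}$, and hence lies, with its neighbours, in the cell.

So $u$ can be charged only if its cluster size lies in $[r_{j-1},r_j)$. For each pairing this holds for at most one $j$. Such charges therefore occur at rate at most $6/J$.

For each $j$, the assumptions on $u$ and its cell fail with probability $O(\varepsilon)$. Averaging over the mark proves the second assertion. ∎

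## 4. Randomizing the gauge

We fill seams in the order $D_M,\dots,D_1$, running the clocks of each class for time $T$. This defines an *age* $t\in[0,MT]$. A seam vertex is *pending* if its class has not yet been reached, or if its class is being treated and its clock has not rung. A vertex whose class finishes before it rings belongs to $W_0$.

Divide $T$ into equal steps of length $h\le1/96$. Suppose that a union of seams is sparse enough and that its pending vertices are uncoloured. Then Lemma 6 advances its age by one step: take $A$ to be the pending vertices of the current class. The degree hypothesis holds because seams are closed.

An *operation of age $t$* uses finitely many seams. It transforms a $\mathcal Q$-colouring $y$ into a $\mathcal Q$-colouring $z$, and produces a gauge. We require the following.

- Its pending seam vertices are uncoloured.
- Its other seam vertices are coloured or lie in $W$.
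- Outside its seams, no vertex gains a colour and only vertices of $W$ lose one.

It uses two independent sources of randomness. The *environment* consists of its clocks up to age $t$ and the auxiliary variables of Lemma 6. The *labels* supply random permutations.

Let $\mathcal A$ be the set of signed measures on $S_4$ with total mass zero and $\ell^1$-norm at most 2. The group acts on $\mathcal A$ on both sides.

Say that $\mathrm{Mix}(t,\alpha)$ holds if the following is true. For all $n$ and $\varepsilon>0$, there are $m\ge n$ and an operation of age $t$ such that, for all sufficiently coarse $\mathcal Q$:

- The output satisfies $z=gy$ outside a set of density $\varepsilon$, where $g$ is an $n$-gauge.
- Run the operation on two inputs, with the same environment and independent labels. For every $\mathcal A$-valued field $a$, the two gauges satisfy
$$\mathbb E\big\|\langle g\,a\,g'^{-1}\rangle_m\big\|\le\alpha\,\mathbb E\|a(o)\|+\varepsilon.\tag{3}$$

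Here the inputs and $a$ are assumed jointly independent of the operation's randomness. We also require that the operation can be chosen to use only arbitrarily high seams and an arbitrarily small part of $W$.

**Lemma 7.** $\mathrm{Mix}(MT,\alpha)$ *holds for every $\alpha>0$.*

*Proof.* We prove three statements.

*First, $\mathrm{Mix}(0,0)$ holds.* Choose a large $\ell$. Let $g$ consist of independent uniform permutations on the pieces of $\mathcal P_\ell$. Uncolour $S_\ell$ and apply $g$ on $I_\ell$.

Given $a$ and $g'$, different pieces make independent mean-zero contributions to (3). So the second moment of the average is $O(\mathbb E[|\mathcal P_\ell(o)|/|\mathcal P_m(o)|])$. This tends to zero as $m\to\infty$.

*Second, $\mathrm{Mix}(t,\alpha)$ implies $\mathrm{Mix}(t+h,\alpha+24h)$.* Choose the operation with seams sparse enough for Lemma 6, and then advance them by one step. Conditional on both runs so far and on $a$, the probability that either gauge changes at $o$ is at most $12h$. Such a change alters $gag'^{-1}$ by at most $2\|a(o)\|$.

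*Third, $\mathrm{Mix}(t,\alpha)$ implies $\mathrm{Mix}(t,\alpha^2)$.* Apply one operation, with averaging level $m$. Then apply a second, on new seams, whose gauge is an $m$-gauge. Let its averaging level be $m'$. With $b=\langle g_1ag_1'^{-1}\rangle_m$,
$$\langle g_2g_1\,a\,g_1'^{-1}g_2'^{-1}\rangle_{m'}=\langle g_2\,b\,g_2'^{-1}\rangle_{m'}.$$
The seams are disjoint, so the second operation has fresh clocks. Apply (3) twice.

Since $(1/4+24h)^2\le1/4$, induction gives $\mathrm{Mix}(MT,1/4)$. Repeated squaring finishes the proof. ∎

### A limiting partition

We construct $\mathcal P_{\ell_k}$-colourings $y_k$ whose uncoloured vertices lie in $W$. Obtain $y_1$ from the Four Colour Theorem. Stage $k$ takes place within the pieces of $\mathcal P_{\ell_{k+1}}$.

1. Keep $y_k$ on $I_{\ell_k}$, and uncolour $S_{\ell_k}$. Colour the rest of each piece by the Four Colour Theorem.
2. Advance $S_{\ell_k}$ from age 0 to age $MT$, with $m_{k-1}$-gauges and total error at most $\varepsilon_k$.
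3. Apply an operation for $\mathrm{Mix}(MT,\varepsilon_k)$ on new seams, with an $m_{k-1}$-gauge and error $\varepsilon_k$. Let $m_k>m_{k-1}$ be its averaging level.

Start with $m_0=1$, and choose the parameters in the following order. By (1), choose $\varepsilon_k\le2^{-k}$ so that a set of density $3\varepsilon_k$ meets $\mathcal P_{m_{k-1}}(o)$ with probability at most $2^{-k}$. Choose $\ell_k$ beyond all seams already used, with $2^{-\ell_k}\le\varepsilon_k$. Take it large enough for step 2, and so that $\mathcal P_{\ell_k}$ is coarse enough for stage $k-1$. Then choose the operation in step 3.

With probability at least $1-2^{-k}$, stage $k$ changes the colouring of $\mathcal P_{m_{k-1}}(o)$ only by a permutation. By Borel–Cantelli, the colour classes converge on every finite set. The limit partitions $G-W$ into at most four independent sets within each component of $G$.

Let $\xi$ denote the graph, $W$ and the entire environment. Let $U$ denote the iid labels. A *sample* is a colouring $z$ obtained from the limiting partition by naming its colours uniformly at random. All couplings of samples below are conditional on $\xi$.

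**Lemma 8.** *For all $n$ and $\varepsilon>0$ there are $m>n$ and coupled samples $z,z'$ such that, with probability at least $1-\varepsilon$, the following holds. For every $\tau\in S_4$, the $\mathcal P_n$-pieces on which $z'=\tau z$ cover at least $1/25$ of $\mathcal P_m(o)$.*

*Proof.* For large $k$, resample only the labels of stage $k$, and put $m=m_k$. Apply (3) with $a$ equal to the point mass at the identity minus the uniform measure. It shows that the relative gauge after stage $k$ is asymptotically equidistributed on $\mathcal P_m(o)$.

By (1), the $\mathcal P_n$-pieces meeting an error of that stage have vanishing density. With probability tending to one, later stages only apply a single permutation to $\mathcal P_m(o)$ in each run. This preserves equidistribution. ∎

## 5. Naming the colours

Let $R$ be a piece and let $z,z^*$ be samples. Consider the proper colourings of $R\setminus W$ that agree with $z$ on $\partial R$. Let $d_R(z,z^*)$ be the least fraction of $R$ on which such a colouring differs from $z^*$. Put
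$$e_n(\alpha)=\mathbb E\ \sup\ \mathbb E\big[(d_{\mathcal P_n(o)}(z,z^*)-\alpha)_+\mid\xi\big].$$
The supremum is over all couplings of two samples on this finite piece.

**Lemma 9.** $e_n(0)\to0$.

*Proof.* Clearly $e_n(1)=0$. So it suffices to show that $e_n(\alpha)\to0$ implies $e_N(24\alpha/25)\to0$.

Fix $\varepsilon>0$. Choose $n$ with $e_n(\alpha)\le\varepsilon$, and take $m$ from Lemma 8. Let $R\in\mathcal P_N$, with $N$ large, and take any coupling of samples $z,z^*$. Adjoin a sample $z'$ so that $(z^*,z')$ is coupled as in Lemma 8. Let $U,U'$ be the labels of $z,z'$, and put $b=z|_{\partial R}$.

Given $\xi$, the variable $b$ takes at most $4^{|\partial R|}$ values. Hence the conditional law of $U|_R$ given $b$ has expected relative entropy at most $|\partial R|\log4$ with respect to product measure. The same is true of $U'|_R$.

Marton's inequality [8] says that a law of relative entropy $H$ with respect to a product measure on $k$ coordinates can be coupled to that measure with expected fraction of differing coordinates at most $\sqrt{H/(2k)}$. Apply it to both conditional laws. We obtain a sample $\tilde z$, with labels $\tilde U$, such that $\tilde z|_{\partial R}=b$. The labels $\tilde U$ and $U'$ differ on an expected fraction at most
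$$2\sqrt{|\partial R|\log4/(2|R|)}$$
of $R$. For $R=\mathcal P_N(o)$, the mean of this bound tends to zero, since $\mathbb P(o\in\partial\mathcal P_N(o))\to0$.

Up to a permutation, a sample on $\mathcal P_m(o)$ is a measurable function of $\xi$ and its labels. So, except with probability $\varepsilon$, it is determined by $\xi$ and the labels on $\mathcal P_{m'}(o)$, for some fixed $m'$. Using (1), we find that $\tilde z$ and $z'$ agree up to a permutation on $\mathcal P_m(o)$, except with probability $2\varepsilon+o(1)$. This bound is uniform over the original couplings.

By Lemma 8, we therefore have $\tilde z=z^*$ on $\mathcal P_n$-pieces covering at least $1/25$ of $R$, up to an expected shortfall of $3\varepsilon+o(1)$.

On each other $\mathcal P_n$-piece $P\subset R$, replace $\tilde z$ by a colouring attaining $d_P(\tilde z,z^*)$. No boundary values change. So the result is proper and agrees with $z$ on $\partial R$. Consequently
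$$e_N(24\alpha/25)\le e_n(\alpha)+3\varepsilon+o(1)\le4\varepsilon+o(1).\qquad∎$$

**Proof of Theorem 1.** By Lemma 9 and (1), choose $n_0<n_1<\cdots$ so that a set of density $e_{n_i}(0)$ meets $\mathcal P_{n_{i-1}}(o)$ with probability at most $2^{-i}$.

Using fresh labels, draw the restriction of a sample independently on each piece of $\mathcal P_{n_i}$. Call the resulting $\mathcal P_{n_i}$-colouring $z_i$. Put $x_1=z_1$. On each $R\in\mathcal P_{n_i}$, let $x_{i+1}$ be a proper colouring of $R\setminus W$ that agrees with $z_{i+1}$ on $\partial R$ and is as close as possible to $x_i$. Then $x_{i+1}$ is a $\mathcal P_{n_{i+1}}$-colouring.

There is a competitor for $x_{i+1}$ that differs from $z_i$ on a set of density at most $e_{n_i}(0)$. On each $\mathcal P_{n_{i-1}}$-piece where it equals $z_i$, we may replace it by $x_i$, which has the same boundary values. Hence
$$\mathbb P(x_{i+1}(o)\ne x_i(o))\le2^{-i}.$$
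The $x_i$ converge almost surely to the required colouring. ∎

## 6. Voronoi maps

The role of $W$ will be played by tiny clusters of Poisson points that can be coloured whatever surrounds them.

### Absorbing clusters

For a large even $N$, take a centre and three concentric regular polygons. They have $N,2N,4N$ vertices, radii $1,\frac12,\frac14$, and a common vertex direction.

The Delaunay triangulation of these points contains the three cycles and joins the centre to the innermost one. Between consecutive cycles, each outer vertex has one *own child*, and each two consecutive outer vertices have one *shared child*.

To see this, lift the points to the paraboloid. For large $N$, the lower hull joins only consecutive polygons, and joins them in the order of their edge normals. These normals are distinct. So the triangulation is also stable under small perturbations.

A *halo* around $v$ is a scaled and rotated copy of the three polygons, centred at $v$, with a sufficiently small perturbation allowed. It is *absorbing* in a configuration if only its outer cycle has neighbours outside the cluster, and each vertex of that cycle has at most two.

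Suppose that the Voronoi cell of $v$ is bounded and that three cells meet at each of its corners. Then all halos at $v$ are absorbing if $N$ is large and the scale is then small. Indeed, as the scale tends to zero, the inner cells shrink to $v$. Each outer cell approaches the part of the old cell in a sector of angle $O(1/N)$. For large $N$, such a sector meets at most two sides.

**Lemma 10.** *Every proper partial 4-colouring outside an absorbing halo and its centre extends to them.*

*Proof.* The outer cycle is even, and each of its vertices has at least two available colours. Even cycles are 2-choosable, so we can colour it.

On the middle cycle, give colour 4 to the own child of each parent not coloured 4. Give a shared child of two such parents the remaining colour in $\{1,2,3\}$. Give the three children of a parent coloured 4 the colours $a,b,a$ from $\{1,2,3\}$, where $a$ differs from the colours of the two neighbouring parents.

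Between successive 4's, the middle cycle now has runs of the form $a$ or $aba$. For each run write $\{a,b,c\}=\{1,2,3\}$, choosing $b$ freely if the run has length one. Give all shared children of the run colour $c$. Give the own child of each vertex in the run the other colour of $\{a,b\}$.

The own child of a middle vertex coloured 4 has a colour in $\{1,2,3\}$ available. Finally, give the centre colour 4. ∎

### Proof of Theorem 2(a)

We first allow iid labels. Note that $\omega$ almost surely determines $\Lambda$. Below we choose a small radius $r$ and five types of halos, with different values of $N$, all contained in discs of radius $r$.

**Hiding the halos.** Call $v\in\omega$ a *centre* if the other points within distance $3r$ of it form a halo of one of these types and belong to $\Pi$. Remove all these halos, keeping their centres, to obtain $X$.

Call $v\in X$ *free* if no other point of $X$ is within distance $5r$. Adding or removing a halo at a free point affects no other centre. Condition on $X$, $\Lambda$ and the halos at non-free points. By the product form of the Poisson law, the free points then carry halos independently.

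Let $b_j>0$ be the probability of type $j$. Put $b=\sum_j b_j$ and $\delta=\min_j b_j$. Then $b\to0$ as $r\to0$.

By the main theorem of [2], $\mathrm{Del}(X)$ has an equivariant proper colouring $j:X\to\{1,\dots,5\}$. We can generate the halos at free points as follows.

- Sample at each free point a *potential halo* of each of the five types.
- Declare each free point *exceptional* independently with probability $b$.
- A non-exceptional point $v$ carries its potential halo of type $j(v)$ with probability $\delta$, and otherwise carries none.
- Exceptional points use the remaining part of the halo law.

This is possible because $(1-b)\delta\le b_j$ and $(1-b)(1-\delta)\le1-b$. These variables can be sampled equivariantly given $\omega$.

Call $v\in X$ *nice* if the following hold.

1. It and its neighbours are free and non-exceptional.
2. Suppose that each point of $X$ is enlarged to any finite cluster within distance $r$. Then the cluster of $v$ is adjacent only to clusters of its original neighbours.
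3. For each $j$, its potential halo of type $j$ is absorbing whenever each neighbour carries either no halo or one of its potential halos of smaller type.

Let $Z$ consist of the points $v$ such that every point reachable from $v$ along a path with increasing $j$-values, including $v$ itself, is nice.

Restore all halos at points outside $Z$, and let $G$ be the resulting Delaunay graph. Let $W\subset Z$ be the set of centres whose halos are still missing. Given all the other data, $W$ is a Bernoulli$(\delta)$ subset of $Z$. Under its Palm law, $G$ with these other data is a planar pmp graph. It is hyperfinite because the isometry group of the plane is amenable [9].

Every 4-colouring of $G-W$ extends to $\mathrm{Del}(\omega)$. Restore the missing halos in increasing order of type. Adding points creates no edges between old points. When the halo at $v$ is restored, its neighbours with larger $j$-value lie in $Z$, so they carry no halo yet. The halo is therefore absorbing. It is also not adjacent to another halo restored in the same round. Apply Lemma 10.

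**Finding $D$.** Let $D$ be the set removed from $G$ in $M$ rounds, where each round deletes all points of $Z$ of current degree at most four. This set is peelable.

Call $x\in R\mathbb Z^2$ *good* if:

- every disc of radius $R/100$ centred in $x+[-6R,6R]^2$ meets $X$;
- the square $x+[-5R,5R]^2$ contains at most $M$ points of $X$, all nice;
- the translate of $A_R$ to $x$ holds for $X$.

Given $\Lambda$, these events have bounded range of dependence in units of $R$.

Their probabilities can be made uniformly close to one. First choose $R$ by (H), and then $M$. Next choose $r$ so small that, with high probability, $X=\omega$ nearby and conditions 1 and 2 hold throughout the square. Finally choose the five halo types successively. For each type take $N$ large and then its scale small, so that condition 3 holds with high probability.

By [10], a finitely dependent field with marginals close enough to one dominates a Bernoulli field of high density. So the bad sites have no infinite path, even with diagonal steps.

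For a good site $x$, our $M$ rounds delete everything that is deleted in the definition of $A_R$. Nearby edges are short. Hence no infinite path of $G-D$ meets $x+[-R/2,R/2]^2$. It follows that $G-D$ has finite components.

Theorem 1 now colours $G-W$, and hence $\mathrm{Del}(\omega)$, using iid labels.

**Removing the labels.** We extract randomness from the positions of shielded points, an idea used in [11]. Put $\rho=1/100$. A *capsule* is a triangle of $\Pi$-points, with sides in $[\rho,1.01\rho]$ and centroid $c$, such that $B(c,10\rho)$ contains exactly one further point of $\omega$. This further point must belong to $\Pi\cap B(c,\rho/100)$.

Moving the inner point within its small disc changes neither the Delaunay graph nor the set of capsules. Given everything else, the inner points are independent and uniform in their discs. Their distances from the centroids supply infinitely many independent uniform variables per capsule.

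Use some of these variables to resample the inner points. This gives a configuration $\omega'$ with the law of $\omega$, whose Delaunay graph is canonically isomorphic to that of $\omega$. Use the others to label the points of $\omega'$. Each point takes a different variable from its nearest capsule, in order of distance. Ties are broken equivariantly, using the absence of symmetries.

These labels are iid and independent of $\omega'$. Colour $\omega'$ and transfer the colouring to $\omega$. ∎

### Proof of Theorem 2(b)

Call a lattice triangle *clean* if no point of $\Pi$ is within distance 3 of it. Its vertices have degree six. Once two of them are deleted, the third can be deleted. So deletion spreads through edge-connected sets of clean triangles.

For small $\lambda$, the clean triangles dominate a highly supercritical Bernoulli percolation [10]. With probability tending to one, they contain a circuit in the annulus $[-2R,2R]^2\setminus[-R,R]^2$ that surrounds the inner square.

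It remains to start the deletion. A point inserted close to the midpoint of an otherwise undisturbed lattice edge has degree four. Deleting it leaves the lattice with that edge removed.

Take adjacent lattice vertices $u,v$. Insert such points on two opposite edges at $u$ and on one edge at $v$, all different from $uv$, with no two on the same triangle. We can then delete the three points, then $u$, and then $v$.

With positive probability, the origin lies in a large clean region belonging to an infinite clean cluster. Inserting the three points there shows that, with positive probability, deletion starts and spreads along an infinite path of triangles.

By ergodicity, such a starting place lies in $B(0,R/2)$ with probability tending to one. Its path meets the clean circuit before leaving $[-2R,2R]^2$. The whole circuit is then deleted, so $A_R$ holds. These estimates are uniform in the position of $\Lambda$. ∎

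## 7. Proof of Proposition 3

Start with a triangle and repeatedly insert a vertex of degree three into a bounded face. The resulting graph has a unique 4-colouring up to permutation.

Fix such a graph $H$ with four bounded faces that are vertex-disjoint from each other and from the outer triangle. Order the vertices of each of these five triangles clockwise. Choose the orderings so that the first vertices of faces 1 and 2 have different colours.

Take a uniformly random dyadic hierarchy of squares, with side $2^n$ at level $n\ge0$. Apply a uniform rotation and a random reflection. In each level-$n$ square, draw the concentric square curve at distance $2^{-n-2}$ from its boundary. Place three vertices on this curve, making it a triangle with bent edges.

For each square of positive level, join its triangle to the triangles of its four children by a copy of $H$. Use a fixed drawing at each level.

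This map is invariant, locally finite and of bounded degree. It has no translation symmetry, since a large triangle would cross its translate. Any other nontrivial symmetry group would then single out a point or a line, which invariance forbids.

Suppose that it has an equivariant measurable 4-colouring. Let $f$ be the ordered triple of colours on the triangle in the unit square containing the origin. Condition on the orientation and on the position of the origin within that square. Then $f$ is a measurable function of iid digits $a_1,a_2,\dots\in\{1,2,3,4\}$. Here $a_n$ specifies which child of the level-$n$ square contains the origin.

Changing $a_n$ from 1 to 2 translates the origin to the corresponding position in a sibling square. The triangles of these two siblings have different ordered triples of colours. By unique colourability, $f$ is obtained from that triple by a bijection depending only on $a_1,\dots,a_{n-1}$. So this change always alters $f$.

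But $f$ can be approximated by functions of finitely many digits. The probability that changing $a_n$ alters $f$ must therefore tend to zero. This is a contradiction. ∎
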